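\documentclass[twoside,12pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{cite}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\step}[1]{\medskip\noindent{\bf #1.}\quad}
\newcommand{\R}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\bv}{\boldsymbol v}
\newcommand{\bu}{\boldsymbol u}
\newcommand{\bn}{\boldsymbol n}
\newcommand{\bz}{\boldsymbol\zeta}
\newcommand{\bV}{\boldsymbol V}
\newcommand{\Vdiv}{\boldsymbol V_{\!\rm div}}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\hb}{\widehat\beta}
\newcommand{\hp}{\widehat\pi}
\newcommand{\Sp}{\mathcal S_\varphi}
\newcommand{\Ss}{\mathcal S_\sigma}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\dt}{\partial_t}
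\newcommand{\dn}{\partial_{\boldsymbol n}}
\newcommand{\iO}{\int_\Omega}
\newcommand{\nm}[1]{\lVert #1\rVert}
\newcommand{\Lt}[2]{L^{#1}(0,T;#2)}
\DeclareMathOperator{\dv}{div}

\title{A direct existence proof for a Cahn--Hilliard--Brinkman tumor model
with possibly singular potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Colli, Gilardi, Signori and Sprekels proved that a Cahn--Hilliard--Brinkman
system for tumor growth has weak solutions when the chemical potential obeys a
Dirichlet condition, for a class of potentials that includes the logarithmic and
the double obstacle ones. We give a simpler proof of their theorem, which consists
of one Galerkin scheme, three a priori estimates, and one passage to the limit.
The discrete chemical potential is sought in the image of the discrete phase space
under the inverse Dirichlet Laplacian, so that no artificial viscosity is needed.
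The Yosida parameter is the reciprocal of the first discarded eigenvalue, so that
the singular term can be estimated at the discrete level.
\end{abstract}

\section{Introduction}

Phase field models represent a growing tumor by an order parameter that varies
rapidly across a thin layer separating the diseased tissue from the healthy one.
Its evolution is driven by cell adhesion, by the supply of a nutrient, and by the
flow of the cell mixture (see \cite{GLSS}). In the model considered here, the flow
follows Brinkman's law.

Let $\Omega\subset\R^3$ be the region occupied by the tissue, let $\Gamma$ be its
boundary, with outer unit normal $\bn$, and put $Q:=\Omega\times(0,T)$ and
$\Sigma:=\Gamma\times(0,T)$ for a given $T>0$. With the mobilities and the interface
parameter equal to one, the system of \cite{CGSS} is
\begin{alignat}{2}
 &-\dv\TT(\bv,p)+\nu\bv=\mu\nabla\ph+\theta\nabla\sigma,\qquad \dv\bv=g
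   \qquad&&\text{in }Q,\label{s1}\\
 &\dt\ph+\dv(\ph\bv)-\Delta\mu=\Sp(\ph,\sigma)&&\text{in }Q,\label{s2}\\
 &\mu=-\Delta\ph+F'(\ph)-\chi\sigma&&\text{in }Q,\label{s3}\\
 &\dt\sigma+\dv(\sigma\bv)-\Delta\theta=\Ss(\ph,\sigma)&&\text{in }Q,\label{s4}
\end{alignat}
where
\begin{equation}\label{defs}
 \theta:=\sigma+\chi(1-\ph),\qquad
 \TT(\bv,p):=2\eta D\bv+\lambda(\dv\bv)\mathbb I-p\,\mathbb I ,
\end{equation}
and $D\bv$ is the symmetric part of $\nabla\bv$. The boundary and initial conditions are
\begin{alignat}{2}
 &\TT(\bv,p)\bn=\boldsymbol0,\quad\dn\ph=0,\quad\mu=\mu_\Sigma,\quad
  \dn\sigma=\kappa(\sigma_\Sigma-\sigma)\qquad&&\text{on }\Sigma,\label{s5}\\
 &\ph(0)=\ph_0,\quad\sigma(0)=\sigma_0&&\text{in }\Omega.\label{s6}
\end{alignat}
The unknowns are the velocity $\bv$, the pressure $p$, the phase variable $\ph$,
its chemical potential $\mu$, and the nutrient concentration $\sigma$. The constants
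$\eta$ and $\lambda$ are viscosities, $\nu$ is the permeability coefficient, and
$\chi$ measures chemotaxis. The terms $g$, $\Sp$ and $\Ss$ are sources. The potential
$F$ may be the quartic double well, the logarithmic potential, or the double obstacle
potential. When $F$ is not differentiable, \eqref{s3} is an inclusion. The free energy
of the system is
\begin{equation}\label{free}
 \iO\Bigl(\tfrac12|\nabla\ph|^2+F(\ph)+N(\ph,\sigma)\Bigr),\qquad
 N(\ph,\sigma):=\tfrac12\sigma^2+\chi\sigma(1-\ph),
\end{equation}
and we note that $\partial_\ph N=-\chi\sigma$ and $\partial_\sigma N=\theta$.

The existence of weak solutions to \eqref{s1}--\eqref{s6} is the main theorem of
Colli, Gilardi, Signori and Sprekels \cite{CGSS}, and theirs is the only proof known
to us. The obstacle they point out is that $\ph$ and $\mu$ satisfy different boundary
conditions. If $\ph$ is expanded in Neumann eigenfunctions and $\mu$ in Dirichlet
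eigenfunctions, the Galerkin equations contain a matrix of mixed inner products that
is not known to be invertible. For this reason, they add two viscous terms, besides
regularizing $F$ and the data, and then take two successive limits. Their argument
comprises seven a priori estimates. It also relies on the $H^2$ theory of the Stokes
resolvent with a traction condition, on the divergence equation with prescribed
boundary values, and on interpolation spaces of fractional order.

The contribution of this paper is a proof of the same theorem that dispenses with
these tools and with the intermediate problem. It rests on two choices. Let $V_k$ be
spanned by the first $k$ Neumann eigenfunctions, and let $G$ be the inverse of the
Dirichlet Laplacian. First, we seek $\ph$ in $V_k$ and the homogeneous part of $\mu$
in $GV_k$. The matrix of mixed products is then a Gram matrix, and the scheme is an
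explicit system of ordinary differential equations. Second, we take as Yosida
parameter the reciprocal of the $(k+1)$-st Neumann eigenvalue. With this value, the
initial energy and the $L^2$ norm of the singular term are controlled at the discrete
level with no loss, so that a single limit suffices. In addition, one inequality for
the transport form handles all four transport and forcing terms, and the pressure is
obtained from an explicit formula after the limit has been taken.

We now turn to earlier work and to the ideas that we borrow. Ebenbeck and Garcke
\cite{EG} studied the Brinkman model with a no-flux condition for $\mu$ and regular
potentials; a multiphase version is treated in \cite{KS}. Ebenbeck and Lam \cite{EL}
admitted singular potentials in a variant with an elliptic nutrient equation.
Dirichlet conditions for a model without flow were considered by Garcke and Lam
\cite{GL}. Cahn--Hilliard systems built on two unrelated operators, without flow or
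nutrient, were solved in \cite{CGS} by Yosida regularization and time discretization.
Our energy estimate is that of \cite{EG,CGSS}, including the device, due to \cite{EG},
of testing the Brinkman equation by the velocity minus a lifting of~$g$. The
integration by parts behind Lemma~\ref{Lb} is used in \cite{CGSS} to bound $\dt\sigma$.
Solving for the velocity in a solenoidal space within a Galerkin scheme is customary
(see, e.g., \cite{CFG}), and the recovery of the pressure follows the theory of mixed
problems \cite[Ch.~I, \S4]{GR}. Finally, the space $GV_k$ reflects the well-known
$H^{-1}$ gradient structure of the Cahn--Hilliard equation, and it is an instance of
the optimal test spaces of Petrov--Galerkin methods \cite{DG}.

\section{Notation, Assumptions and Main Result}

The set $\Omega\subset\R^3$ is open, bounded, connected and smooth. (The proof applies
without change in two dimensions.) We put
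\begin{gather*}
 H:=L^2(\Omega),\quad V:=H^1(\Omega),\quad V_0:=H^1_0(\Omega),\quad
 W:=\{z\in H^2(\Omega):\dn z=0\text{ on }\Gamma\},\\
 \bV:=V^3,\qquad \Vdiv:=\{\bz\in\bV:\dv\bz=0\}.
\end{gather*}
We write $(\cdot,\cdot)$ and $\nm\cdot$ for the inner product and norm of $H$ and of
its powers, $(\cdot,\cdot)_\Gamma$ and $\nm\cdot_\Gamma$ for those of $L^2(\Gamma)$,
and $\nm\cdot_q$ for the norm of $L^q(\Omega)$. In both $V$ and $\bV$ we use the norm
$\nm z_V^2=\nm z^2+\nm{\nabla z}^2$. The space $H$ is embedded in $V^*$ and in $V_0^*$
through its inner product. For $\bv,\bz\in\bV$ and $f,z\in V$ we define
\[
 a(\bv,\bz):=2\eta(D\bv,D\bz)+\nu(\bv,\bz),\qquad
 b(f,\bv,z):=\iO(\nabla f\cdot\bv)\,z .
\]

Concerning the structure of the system, we assume that $F=\hb+\hp$ and that
\begin{align}
 &\hb:\R\to[0,+\infty]\text{ is convex and l.s.c.},\quad\hb(0)=0,\quad
   \lim_{|r|\to\infty}\hb(r)/r^2=+\infty,\label{h1}\\
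 &\hp\in C^1(\R),\quad\text{and}\quad
   \pi:=\hp'\text{ is Lipschitz continuous},\label{h2}\\
 &\Sp,\Ss:\R^2\to\R\text{ are Lipschitz continuous},\quad g\in L^\infty(Q),\label{h3}\\
 &\nu,\eta>0,\quad\lambda,\chi\ge0,\quad\kappa\in\R .\label{h4}
\end{align}
In particular, $\Sp$ and $\Ss$ grow at most linearly, and $\beta:=\partial\hb$ is a
maximal monotone graph with $0\in\beta(0)$. The data are required to satisfy
\begin{align}
 &\ph_0\in V,\quad\hb(\ph_0)\in L^1(\Omega),\quad\sigma_0\in H,\label{h5}\\
 &\mu_\Sigma\in H^1(0,T;L^2(\Gamma))\cap\Lt2{H^{1/2}(\Gamma)},\quad
   \sigma_\Sigma\in L^2(\Sigma).\label{h6}
\end{align}

Let $h(t)\in V$ be the harmonic function with trace $\mu_\Sigma(t)$. As in \cite{CGSS},
from now on $\mu$ denotes the chemical potential minus $h$. A \emph{weak solution} is
a sextuple $(\bv,p,\mu,\ph,\xi,\sigma)$ with
\begin{align}
 &\bv\in\Lt2\bV,\quad p\in\Lt{4/3}H,\quad\mu\in\Lt2{V_0},\quad\xi\in\Lt2H,\label{r1}\\
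 &\ph\in H^1(0,T;V_0^*)\cap\Lt\infty V\cap\Lt2W,\label{r2}\\
 &\sigma\in W^{1,4/3}(0,T;V^*)\cap\Lt\infty H\cap\Lt2V,\label{r3}
\end{align}
such that, with the notation \eqref{defs}, the equations
\begin{align}
 &(\TT(\bv,p),\nabla\bz)+\nu(\bv,\bz)=b(\ph,\bz,\mu+h)+b(\sigma,\bz,\theta),\label{w1}\\
 &\langle\dt\ph,\psi\rangle_{V_0}+(\nabla\mu,\nabla\psi)+b(\ph,\bv,\psi)
   =(\Sp(\ph,\sigma)-g\ph,\psi),\label{w2}\\
 &(\nabla\ph,\nabla z)+(\xi+\pi(\ph),z)=(\mu+h+\chi\sigma,z),\label{w3}\\
 &\langle\dt\sigma,z\rangle_V+(\nabla\theta,\nabla z)+b(\sigma,\bv,z)
   =(\Ss(\ph,\sigma)-g\sigma,z)+\kappa(\sigma_\Sigma-\sigma,z)_\Gamma\label{w4}
\end{align}
hold a.e.\ in $(0,T)$ for all $\bz\in\bV$, $\psi\in V_0$ and $z\in V$, and
\begin{equation}\label{w5}
 \dv\bv=g\ \text{ and }\ \xi\in\beta(\ph)\ \text{ a.e.\ in }Q,\qquad
 \ph(0)=\ph_0,\quad\sigma(0)=\sigma_0 .
\end{equation}

The result to be proved is \cite[Thm.~2.1]{CGSS}.

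\begin{theorem}\label{main}
If \eqref{h1}--\eqref{h6} hold, then problem \eqref{w1}--\eqref{w5} has a solution
$(\bv,p,\mu,\ph,\xi,\sigma)$ with the regularity \eqref{r1}--\eqref{r3}.
\end{theorem}

\begin{remark}
We have spelled out three points that are implicit in \cite{CGSS}. The condition
$\sigma_0\in H$ is not listed there, but it is forced by \eqref{r3}. No sign is
specified for $\kappa$, and we need none. The limit in \eqref{h1} is printed there
with $r\to+\infty$, but it is meant in both directions: at the beginning of
\cite[Sect.~3]{CGSS} it is used to bound $\hb$ from below by arbitrarily steep
parabolas on the whole real line.
\end{remark}

We next collect the classical facts on which the proof depends. Here and below, $c$
is a positive constant that may vary from one occurrence to the next. It depends only
on $\Omega$, $T$ and the quantities in \eqref{h1}--\eqref{h6}, and never on the
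Galerkin index~$k$.

\step{Inequalities}
The embedding $V\subset L^6(\Omega)$ is continuous, and $V\subset H$ is compact.
The trace is continuous from $V$ to $L^4(\Gamma)$ and from $W^{1,1}(\Omega)$ to
$L^1(\Gamma)$. Poincar\'e's inequality gives $\nm\psi_V\le c\nm{\nabla\psi}$ on $V_0$,
and Korn's inequality \cite[Thm.~6.3-3]{Ci} gives $\nm\bv_V^2\le c\,a(\bv,\bv)$ on $\bV$.

\step{The Laplacian}
For $f\in H$, let $Gf\in V_0$ be defined by
\begin{equation}\label{G}
 (\nabla Gf,\nabla\psi)=(f,\psi)\quad\text{for every }\psi\in V_0 .
\end{equation}
Elliptic regularity \cite[Ch.~2]{Gr} states that $\nm{Gf}_{H^2(\Omega)}\le c\nm f$, and
that $\nm z_{H^2(\Omega)}\le c(\nm z+\nm{\Delta z})$ for $z\in W$. Consequently,
\begin{equation}\label{R}
 R:=-\nabla G\ \text{ is bounded from $H$ to $\bV$},\qquad\dv Rf=f .
\end{equation}
Moreover, if $w\in V$ is harmonic, Green's formula gives $(w,f)=-(w,\dn Gf)_\Gamma$
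for all $f\in H$, whence $\nm w\le c\nm w_\Gamma$. Thus the harmonic extension is
bounded from $L^2(\Gamma)$ to $H$, as well as from $H^{1/2}(\Gamma)$ to $V$.
By \eqref{h3} and \eqref{h6},
\begin{equation}\label{hu}
 h\in H^1(0,T;H)\cap\Lt2V,\qquad \bu:=Rg\in\Lt\infty\bV,
\end{equation}
and the function
\begin{equation}\label{m}
 m:=1+\nm h_V+\nm{\dt h}+\nm{\sigma_\Sigma}_\Gamma
 \quad\text{belongs to }L^2(0,T).
\end{equation}

\step{The Moreau--Yosida regularization}
For $\eps>0$, the function
\begin{equation}\label{MY}
 \hb_\eps(r):=\min_{s\in\R}\Bigl\{\hb(s)+\frac{|r-s|^2}{2\eps}\Bigr\}
\end{equation}
is of class $C^1$. Its derivative $\beta_\eps$ is nondecreasing, is Lipschitz
continuous with constant $1/\eps$, and satisfies
$\beta_\eps(r)\in\beta(r-\eps\beta_\eps(r))$. The resolvent $(I+\beta)^{-1}$ is defined
on $\R$ and nonexpansive (see \cite[Ch.~II]{Br}). By \eqref{h1}, for every $M>0$ there
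is $C_M$ such that $\hb(s)\ge2Ms^2-C_M$ on $\R$. Since $2s^2+2|r-s|^2\ge r^2$, we get
\begin{equation}\label{coer}
 \hb_\eps(r)\ge Mr^2-C_M\quad\text{for all $r\in\R$, provided that }\eps\le1/(4M).
\end{equation}

\step{Carath\'eodory's theorem}
Let $\Phi:(0,T)\times\R^n\to\R^n$ be measurable in $t$. Suppose that, on each ball of
$\R^n$, the supremum and the Lipschitz constant of $\Phi(t,\cdot)$ are bounded by an
integrable function of $t$. Then the Cauchy problem for $y'=\Phi(t,y)$ has a unique
maximal, locally absolutely continuous solution, which is defined on $[0,T]$ if it is
bounded \cite[Sect.~I.5]{Ha}.

\step{The Aubin--Lions lemma}
Let $Y$ be $V^*$ or $V_0^*$. A bounded sequence in $\Lt2V$ whose time derivatives are
bounded in $\Lt1Y$ is relatively compact in $L^2(Q)$ \cite[Sect.~8, Cor.~4]{Si}.

The only estimate we need for the transport form is the following.

\begin{lemma}\label{Lb}
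For all $f,z\in V$ and $\bv\in\bV$,
\begin{equation}\label{b}
 \nm f_\Gamma\le c\nm f^{1/2}\nm f_V^{1/2},\qquad
 |b(f,\bv,z)|\le c\nm f^{1/2}\nm f_V^{1/2}\nm\bv_V\nm z_V .
\end{equation}
\end{lemma}

\begin{proof}
By H\"older's inequality, $b$ is continuous on $V\times\bV\times V$, so we may assume
that all functions are smooth. The first inequality is the $W^{1,1}$ trace inequality
for $f^2$. For the second, we integrate by parts:
\begin{align*}
 |b(f,\bv,z)|&=\Bigl|\int_\Gamma fz\,\bv\cdot\bn-\iO f\,(\bv\cdot\nabla z+z\dv\bv)\Bigr|\\
 &\le\nm f_\Gamma\nm z_{L^4(\Gamma)}\nm\bv_{L^4(\Gamma)}
   +\nm f_3\bigl(\nm\bv_6\nm{\nabla z}+\nm z_6\nm{\dv\bv}\bigr).
\end{align*}
It remains to use the first inequality, the bound $\nm f_3\le\nm f^{1/2}\nm f_6^{1/2}$,
and the Sobolev and trace inequalities.
\end{proof}

\section{Approximation}

Let $0=\omega_1<\omega_2\le\dots$ be the eigenvalues of $-\Delta$ with the homogeneous
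Neumann condition. Let $e_1,e_2,\dots$ be corresponding eigenfunctions forming an
orthonormal basis of $H$. They are smooth, and $e_1$ is constant. For $k\ge1$ we set
\begin{equation}\label{choice}
 V_k:=\operatorname{span}\{e_1,\dots,e_k\},\qquad U_k:=GV_k\subset V_0,\qquad
 \eps_k:=1/\omega_{k+1},
\end{equation}
so that $\eps_k\to0$. We abbreviate $\hb_k:=\hb_{\eps_k}$ and $\beta_k:=\beta_{\eps_k}$,
and we denote by $P_k$ the orthogonal projection of $H$ onto $V_k$. For $z\in V$ we
have $\nm{\nabla z}^2=\sum_j\omega_j(z,e_j)^2$. Hence $P_kz\to z$ in $V$,
$\nm{P_kz}_V\le\nm z_V$, and
\begin{equation}\label{gap}
 \nm{z-P_kz}^2\le\eps_k\bigl(\nm{\nabla z}^2-\nm{\nabla P_kz}^2\bigr).
\end{equation}
The next two lemmas explain the choices of $U_k$ and $\eps_k$.

\begin{lemma}\label{LU}
The inner product of $H$ is a nondegenerate pairing between $U_k$ and $V_k$. That is,
every linear functional on either space is represented by exactly one element of the
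other. Moreover, the union of the increasing spaces $U_k$ is dense in $V_0$.
\end{lemma}

\begin{proof}
Since $G$ is injective, $Ge_1,\dots,Ge_k$ is a basis of $U_k$. By \eqref{G}, the matrix
of the pairing has the entries $(e_i,Ge_j)=(\nabla Ge_i,\nabla Ge_j)$. It is the Gram
matrix of this basis, hence invertible. If $\psi\in V_0$ satisfies
$(\nabla Ge_j,\nabla\psi)=0$ for all $j$, then $(e_j,\psi)=0$ for all $j$, and so $\psi=0$.
\end{proof}

\begin{lemma}\label{LY}
For every $z\in V$ and every $y\in V_k$,
\begin{align}
 \frac12\nm{\nabla P_kz}^2+\iO\hb_k(P_kz)&\le\frac12\nm{\nabla z}^2+\iO\hb(z),\label{Y1}\\
 \nm{\Delta y}^2+\nm{\beta_k(y)}^2&\le\nm{-\Delta y+P_k\beta_k(y)}^2 .\label{Y2}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{MY}, $\hb_k(P_kz)\le\hb(z)+|z-P_kz|^2/(2\eps_k)$ a.e.\ in $\Omega$.
Integrating and using \eqref{gap}, we obtain \eqref{Y1}.

Next, put $w:=\beta_k(y)$, which is Lipschitz continuous in $\Omega$. As $\beta_k$ is
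nondecreasing with Lipschitz constant $1/\eps_k$, we have
$\eps_k|\nabla w|^2\le\nabla y\cdot\nabla w$ a.e.\ in $\Omega$. Since $\Delta y\in V_k$
and $\dn y=0$, it follows from \eqref{gap} that
\[
 0\le\nm w^2-\nm{P_kw}^2\le\eps_k\nm{\nabla w}^2\le(\nabla y,\nabla w)=(-\Delta y,P_kw).
\]
Therefore $\nm{\Delta y}^2+\nm w^2\le\nm{\Delta y}^2+\nm{P_kw}^2+2(-\Delta y,P_kw)$,
which is \eqref{Y2}.
\end{proof}

The discrete problem is to find
\[
 \ph_k,\sigma_k\in H^1(0,T;V_k),\qquad\mu_k\in\Lt2{U_k},\qquad\bv_k\in\bu+\Lt2\Vdiv
\]
such that $\ph_k(0)=P_k\ph_0$, $\sigma_k(0)=P_k\sigma_0$, and, with
$\theta_k:=\sigma_k+\chi(1-\ph_k)$ and $\xi_k:=\beta_k(\ph_k)$,
\begin{align}
 &(\mu_k+h+\chi\sigma_k,z)=(\nabla\ph_k,\nabla z)+(\xi_k+\pi(\ph_k),z),\label{d1}\\
 &a(\bv_k,\bz)=b(\ph_k,\bz,\mu_k+h)+b(\sigma_k,\bz,\theta_k),\label{d2}\\
 &(\dt\ph_k,\psi)+(\nabla\mu_k,\nabla\psi)+b(\ph_k,\bv_k,\psi)
   =(\Sp(\ph_k,\sigma_k)-g\ph_k,\psi),\label{d3}\\
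 &(\dt\sigma_k,z)+(\nabla\theta_k,\nabla z)+b(\sigma_k,\bv_k,z)\notag\\
 &\qquad=(\Ss(\ph_k,\sigma_k)-g\sigma_k,z)+\kappa(\sigma_\Sigma-\sigma_k,z)_\Gamma\label{d4}
\end{align}
a.e.\ in $(0,T)$, for all $z\in V_k$, $\bz\in\Vdiv$ and $\psi\in U_k$.

\step{Existence for the discrete problem}
The equations can be solved in the order in which they are written. Fix $t$ and
$(\ph_k,\sigma_k)\in V_k\times V_k$. By Lemma~\ref{LU}, \eqref{d1} determines
$\mu_k\in U_k$. By Korn's inequality and the Lax--Milgram lemma, \eqref{d2} then
determines $\bv_k-\bu(t)\in\Vdiv$. By Lemma~\ref{LU} again, \eqref{d3} determines
$\dt\ph_k\in V_k$. Finally, \eqref{d4} determines $\dt\sigma_k\in V_k$. Each step
inverts a fixed linear isomorphism, and the outcome is a system
$(\ph_k,\sigma_k)'=\Phi_k(t,\ph_k,\sigma_k)$ with $\Phi_k$ measurable in $t$.

Let $(\ph_k,\sigma_k)$ range in a ball. Since $h\in C([0,T];H)$, the map giving $\mu_k$
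is bounded and Lipschitz continuous there, uniformly in $t$. For the maps giving
$\bv_k$, and then $\Phi_k$, both the supremum and the Lipschitz constant are at most
a multiple of $m(t)$, the factor depending on $k$ and on the ball. Carath\'eodory's
theorem thus provides a maximal solution. The next estimate shows that it is bounded
for large $k$, hence global. It then has the required regularity, because
$m\in L^2(0,T)$.

\step{First a priori estimate}
In this step we drop the index $k$ from the unknowns. On the interval of existence,
consider the locally absolutely continuous function
\[
 \cE:=C_0+\iO\Bigl(\tfrac12|\nabla\ph|^2+\hb_k(\ph)+\hp(\ph)+N(\ph,\sigma)-h\ph\Bigr).
\]
We have $N(\ph,\sigma)=\frac12\theta^2-\frac12\chi^2(1-\ph)^2$ and
$|\hp(r)|\le c(1+r^2)$, and $\nm{h(t)}$ is bounded. We may therefore fix first $M$ in
\eqref{coer}, and then $C_0$, so large that
\[
 \cE\ge1+\tfrac12\nm\ph_V^2+\tfrac12\nm\theta^2\qquad\text{whenever }\eps_k\le1/(4M).
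\]
From now on we consider only such $k$. By \eqref{Y1} and \eqref{h5}, $\cE(0)\le c$. Put
\[
 \cD:=\cE+\nm{\nabla\mu}^2+\nm{\nabla\theta}^2+a(\bv,\bv).
\]
Then $1\le\cE\le\cD$. Recalling that $\sigma=\theta-\chi(1-\ph)$ and using the
Poincar\'e and Korn inequalities, we see that
\begin{equation}\label{ED}
 \nm\ph_V+\nm\sigma\le c\,\cE^{1/2},\qquad
 \nm\mu_V+\nm\theta_V+\nm\sigma_V+\nm\bv_V\le c\,\cD^{1/2}.
\end{equation}

The chain rule and \eqref{d1} with $z=\dt\ph$ give
\[
 \cE'=(\dt\ph,\mu)+(\dt\sigma,\theta)-(\dt h,\ph).
\]
We now take $\bz=\bv-\bu$ in \eqref{d2}, $\psi=\mu$ in \eqref{d3}, and $z=\theta$ in
\eqref{d4}. The last choice is allowed because $V_k$ contains the constants. When the
resulting identities are added, the terms $b(\ph,\bv,\mu)$ and $b(\sigma,\bv,\theta)$
cancel, and we find $\cE'+\cD=\cE+I_1+I_2+I_3$, where
\begin{align*}
 I_1&:=a(\bv,\bu)+b(\ph,\bv-\bu,h)-b(\ph,\bu,\mu),\\
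 I_2&:=(\Sp(\ph,\sigma)-g\ph,\mu)+(\Ss(\ph,\sigma)-g\sigma,\theta)
       +\kappa(\sigma_\Sigma,\theta)_\Gamma-(\dt h,\ph),\\
 I_3&:=-b(\sigma,\bu,\theta)-\kappa(\sigma,\theta)_\Gamma .
\end{align*}
Since $\nm\bu_V\le c$ and the sources grow at most linearly, Lemma~\ref{Lb} and
\eqref{ED} yield
\[
 |I_1|+|I_2|\le c\,m\,\cE^{1/2}\cD^{1/2},\qquad
 |I_3|\le c\nm\sigma^{1/2}\nm\sigma_V^{1/2}\nm\theta_V\le c\,\cE^{1/4}\cD^{3/4}.
\]
By Young's inequality,
\[
 \cE'+\tfrac12\cD\le c\,m^2\cE .
\]
As $m^2$ is integrable, Gronwall's lemma bounds $\cE$ and the integral of $\cD$
independently of $k$. Hence the discrete solution is global, and
\begin{equation}\label{e1}
 \nm{\ph_k}_{\Lt\infty V}+\nm{\sigma_k}_{\Lt\infty H\cap\Lt2V}
 +\nm{\mu_k}_{\Lt2{V_0}}+\nm{\bv_k}_{\Lt2\bV}\le c .
\end{equation}
In particular, $\theta_k$ is bounded in $\Lt2V$.

\step{Second a priori estimate}
Equation \eqref{d1} means that
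\[
 -\Delta\ph_k+P_k\xi_k=P_k\bigl(\mu_k+h+\chi\sigma_k-\pi(\ph_k)\bigr),
\]
and the right-hand side is bounded in $L^2(Q)$ by \eqref{e1}. Inequality \eqref{Y2}
and elliptic regularity give
\begin{equation}\label{e2}
 \nm{\ph_k}_{\Lt2W}+\nm{\xi_k}_{\Lt2H}\le c .
\end{equation}

\step{Third a priori estimate}
The function $\psi=G\dt\ph_k$ belongs to $U_k$. By \eqref{G}, it satisfies
$(\dt\ph_k,\psi)=\nm{\nabla\psi}^2$ and $\nm{\dt\ph_k}_{V_0^*}\le\nm{\nabla\psi}$.
Inserting it in \eqref{d3} and using \eqref{b}, \eqref{e1} and Poincar\'e's inequality,
we obtain
\[
 \nm{\dt\ph_k}_{V_0^*}\le c\bigl(1+\nm{\mu_k}_V+\nm{\bv_k}_V\bigr)
 \quad\text{a.e.\ in }(0,T).
\]
For $z\in V$ we have $(\dt\sigma_k,z)=(\dt\sigma_k,P_kz)$ and $\nm{P_kz}_V\le\nm z_V$.
Thus \eqref{d4}, \eqref{b} and \eqref{e1} imply
\[
 \nm{\dt\sigma_k}_{V^*}\le
 c\bigl(m+\nm{\sigma_k}_V+\nm{\sigma_k}_V^{1/2}\nm{\bv_k}_V\bigr)
 \quad\text{a.e.\ in }(0,T).
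\]
The two factors of the last product are bounded in $L^4(0,T)$ and $L^2(0,T)$,
respectively. Therefore
\begin{equation}\label{e3}
 \nm{\dt\ph_k}_{\Lt2{V_0^*}}+\nm{\dt\sigma_k}_{\Lt{4/3}{V^*}}\le c .
\end{equation}

\section{Existence of a Weak Solution}

By \eqref{e1}--\eqref{e3}, along a subsequence, $(\bv_k,\mu_k,\ph_k,\xi_k,\sigma_k)$
converges weakly or weakly star, in the spaces listed in \eqref{r1}--\eqref{r3}, to
some $(\bv,\mu,\ph,\xi,\sigma)$. Then $\theta_k\to\theta=\sigma+\chi(1-\ph)$ weakly in
$\Lt2V$, and the Aubin--Lions lemma gives
\begin{equation}\label{strong}
 \ph_k\to\ph\quad\text{and}\quad\sigma_k\to\sigma\quad\text{strongly in }L^2(Q).
\end{equation}
Since $\dv\bv_k=\dv\bu=g$, we have $\dv\bv=g$. Evaluation at $t=0$ is a bounded linear
map from $H^1(0,T;V_0^*)$ to $V_0^*$ and from $W^{1,4/3}(0,T;V^*)$ to $V^*$. As
$P_k\ph_0\to\ph_0$ and $P_k\sigma_0\to\sigma_0$ in $H$, the initial conditions in
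\eqref{w5} hold.

\step{Passage to the limit in the equations}
Fix $j\ge1$, $z\in V_j$, $\psi\in U_j$, $\bz\in\Vdiv$ and $\rho\in L^\infty(0,T)$.
For $k\ge j$, we multiply \eqref{d1}--\eqref{d4} by $\rho$ and integrate over $(0,T)$.
The linear terms, including the boundary term, pass to the limit by weak convergence.
The terms containing $\pi$, $\Sp$ and $\Ss$ do so by \eqref{strong} and Lipschitz
continuity.

The four terms containing $b$ are all treated in the same way. Consider
\[
 \int_0^T\rho\,b(\sigma_k,\bv_k,z)
 =\int_0^T\rho\,b(\sigma,\bv_k,z)+\int_0^T\rho\,b(\sigma_k-\sigma,\bv_k,z).
\]
The first integral on the right is a bounded linear functional of $\bv_k\in\Lt2\bV$,
so it tends to $\int_0^T\rho\,b(\sigma,\bv,z)$. By \eqref{b} and H\"older's inequality,
the modulus of the second is at most
\[
 c\,\nm\rho_{L^\infty(0,T)}\nm z_V\,\nm{\sigma_k-\sigma}_{L^2(Q)}^{1/2}\,
 \nm{\sigma_k-\sigma}_{\Lt2V}^{1/2}\,\nm{\bv_k}_{\Lt2\bV},
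\]
which tends to zero. The argument applies equally to $b(\ph_k,\bv_k,\psi)$,
$b(\ph_k,\bz,\mu_k+h)$ and $b(\sigma_k,\bz,\theta_k)$. Indeed, in each case the first
argument is bounded in $\Lt2V$ and converges strongly in $L^2(Q)$, one of the other
two is fixed, and the remaining one converges weakly in $\Lt2V$ or $\Lt2\bV$.

Since $\rho$ is arbitrary, the limit equations hold a.e.\ in $(0,T)$ for each choice
of $z$, $\psi$ and $\bz$. We let these vary in countable dense subsets of $V$, $V_0$
and $\Vdiv$, taken from $\bigcup_jV_j$ and $\bigcup_jU_j$ in the first two cases
(see Lemma~\ref{LU}). By continuity in the test functions, we obtain
\eqref{w2}--\eqref{w4} and, a.e.\ in $(0,T)$,
\begin{equation}\label{sol}
 a(\bv,\bz)=b(\ph,\bz,\mu+h)+b(\sigma,\bz,\theta)\quad\text{for every }\bz\in\Vdiv .
\end{equation}

\step{Identification of $\xi$}
We use Minty's argument \cite{Mi}. Put $r:=(I+\beta)^{-1}(\ph+\xi)$ and
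$s:=\ph+\xi-r$. Then $r,s\in L^2(Q)$ and $s\in\beta(r)$ a.e.\ in $Q$. Since
$\xi_k\in\beta(\ph_k-\eps_k\xi_k)$, monotonicity gives
\[
 \int_Q(\xi_k-s)(\ph_k-\eps_k\xi_k-r)\ge0 .
\]
The first factor converges weakly in $L^2(Q)$ to $\xi-s=r-\ph$. By \eqref{e2} and
\eqref{strong}, the second converges strongly to $\ph-r$. Hence
$-\int_Q|\ph-r|^2\ge0$. Thus $\ph=r$ and $\xi=s$, so that $\xi\in\beta(\ph)$ a.e.\ in $Q$.

\step{Conclusion of the proof of Theorem~\ref{main}}
It remains to construct the pressure. For a.e.\ $t$, define $\ell(t)\in\bV^*$ by
\[
 \langle\ell,\bz\rangle:=a(\bv,\bz)+\lambda(g,\dv\bz)-b(\ph,\bz,\mu+h)-b(\sigma,\bz,\theta).
\]
By \eqref{b}, and since $\nm\ph_V$ and $\nm\sigma$ are essentially bounded in time,
\[
 \nm\ell_{\bV^*}\le
 c\bigl(1+\nm\bv_V+\nm{\mu+h}_V+\nm\sigma_V^{1/2}\nm\theta_V\bigr),
\]
so $\ell\in\Lt{4/3}{\bV^*}$. With $R$ as in \eqref{R}, we define $p\in\Lt{4/3}H$ by
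\[
 (p,f):=\langle\ell,Rf\rangle\quad\text{for every }f\in H .
\]
For every $\bz\in\bV$, the field $\bz-R\dv\bz$ belongs to $\Vdiv$, where $\ell$
vanishes by \eqref{sol}. Hence
\[
 \langle\ell,\bz\rangle=\langle\ell,R\dv\bz\rangle=(p,\dv\bz).
\]
Since $(D\bv,\nabla\bz)=(D\bv,D\bz)$ and $\dv\bv=g$, this is \eqref{w1}. Therefore
$(\bv,p,\mu,\ph,\xi,\sigma)$ satisfies \eqref{r1}--\eqref{w5}, and the theorem is
proved.\qed

\end{document}
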